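# Square-integrable representations of solvable Lie groups: a short proof by symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** I. and D. Beltiță characterized the square-integrable normal representations of a connected, simply connected solvable Lie group in terms of Pukánszky's generalized orbits. They deduced their theorem from a classification theorem of Rosenberg. We give a short direct proof that does not use that classification. It rests on one observation: a normal representation is determined by its kernel, so it inherits every symmetry of its kernel. The proof also shows that the condition on the centre in their criterion follows from the other two conditions.

## 1. The theorem

Let $G$ be a connected, simply connected solvable Lie group with Lie algebra $\mathfrak g$. We do not assume that $G$ is of type I.

Representations are unitary and act on separable Hilbert spaces. This loses nothing, since a factor representation is quasi-equivalent to each of its nonzero cyclic subrepresentations. We write $\cong$ for equivalence and $\approx$ for quasi-equivalence. We write $\rho\prec\rho'$ if $\rho$ is equivalent to a subrepresentation of a multiple of $\rho'$. The left regular representation is $\lambda_G$, and kernels are taken in the group $C^*$-algebra.

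A factor representation $\pi$ is *square-integrable* if it has a nonzero coefficient in $L^2(G)$ or, equivalently, if $\pi\prec\lambda_G$ [Ro, Prop. 2.3]. It is *normal* if $\pi(G)''$ has a faithful normal semifinite trace that is finite and nonzero on some $\pi(a^*a)$ with $a\in C^*(G)$.

The *quasi-orbits* in $\mathfrak g^*$ are the classes of the relation $\overline{G\xi}=\overline{G\eta}$. Let $G(\xi)$ be the stabilizer of $\xi$, and let $\chi_\xi$ be the character of its identity component with differential $i\xi|_{\mathfrak g(\xi)}$. Put
$$\overline G(\xi)=\{g\in G(\xi): [g,G(\xi)]\subseteq\chi_\xi^{-1}(1)\}.$$
For $S\subseteq\mathfrak g^*$, let $B(S)$ be the set of pairs $(\xi,\chi)$, where $\xi\in S$ and $\chi$ is a character of $\overline G(\xi)$ extending $\chi_\xi$.

If $Q$ is a quasi-orbit, then $B(Q)$ is a torus bundle over $Q$ on which $G$ acts. The closures of the $G$-orbits in $B(Q)$ are the *generalized orbits*. The Pukánszky correspondence, recalled in Section 2, matches them with the quasi-equivalence classes of normal representations.

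**Theorem.** *Let $\pi$ be a normal representation of $G$, and let $O\subseteq B(Q)$ be its generalized orbit, where $Q$ is a quasi-orbit. The following are equivalent.*

- (i) *$\pi$ is square-integrable.*
- (ii) *$G$ has trivial centre, $Q$ is open in $\mathfrak g^*$, and every $G$-orbit in $B(Q)$ is dense.*
- (iii) *$Q$ is open in $\mathfrak g^*$ and $O=B(Q)$.*

### Previous work

The equivalence (i)⇔(ii) is due to I. and D. Beltiță [BB1, Thm. 3.1]. Theirs is the only proof of the full statement that I know, and it has two layers.

The first layer is Rosenberg's theorem [Ro, Thm. 3.4], which supplies the representation theory. It characterizes square-integrability using a non-canonical algebraic hull $G^{\rm alg}$ and a second torus bundle, over $G^{\rm alg}\xi+[\mathfrak g,\mathfrak g]^\perp$. The second layer [BB1, Lemmas 3.3–3.5] translates that criterion into the language of quasi-orbits.

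For $Q$ open and dense, a later argument [BB2, Lemma 3.3] gives (iii)⇒(i). It uses Pukánszky's invariant measures on generalized orbits and his central decomposition theorems [P1, Ch. III].

### What is new

The proof below replaces both layers. Put $D=[G,G]$. There are three short steps.

1. $\pi$ is square-integrable if and only if it is stable under multiplication by characters and $\pi|_D\prec\lambda_D$. This is Fourier analysis on $G/D$.
2. Stability under characters means that $O=B(Q)$ and $Q+[\mathfrak g,\mathfrak g]^\perp=Q$. This is Schur's lemma.
3. Given this stability, $\pi|_D\prec\lambda_D$ means that $Q$ is open. This follows from the theorems of Sard and Fubini.

Besides textbook representation theory, we use only the facts that set up the Pukánszky correspondence. We do not use Rosenberg's criterion, Green's description of square-integrable representations by open points of $\operatorname{Prim}(G)$ [Gr], or any lemma of [BB1]. Nor do we need the second bundle, measures on generalized orbits, or the central decomposition of $\lambda_G$. Condition (iii) is a by-product.

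The strategy of restricting to $D$ is Pukánszky's, and it also underlies Rosenberg's criterion. Connectedness of the character group is used in a related way in [BB1, Prop. 4.1]. The end of step 3 is the classical proof that a homogeneous space has only one quasi-invariant measure class, a fact also used in [BB2, Lemma 3.2].

## 2. Background

The group $D$ is closed, simply connected and nilpotent, with Lie algebra $\mathfrak d=[\mathfrak g,\mathfrak g]$. The quotient $G/D$ is a vector group. Let $X=\widehat{G/D}$ be the character group of $G$. The relation $d\varphi=i\sigma$ identifies $X$ with $\mathfrak d^\perp\subseteq\mathfrak g^*$, and $X$ acts on $B(\mathfrak g^*)$ by
$$\varphi\cdot(\xi,\chi)=(\xi+\sigma,\ \varphi|_{\overline G(\xi)}\,\chi).$$

### The Pukánszky correspondence

The following results of Pukánszky are also summarized in [BB1, §2.1].

**(P1)** Every quasi-orbit $Q$ is locally closed. It is an orbit of a connected Lie group $H$ that acts smoothly on $G$ by automorphisms. The bundle $B(Q)\to Q$ is isomorphic to $Q\times\mathbb T^r\to Q$ for some $r\ge0$, and the closures of its $G$-orbits partition it. See [P4, Lemma 1] and [P1, Ch. II, §6.3 and Prop. 7.1].

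**(P2)** For $p=(\xi,\chi)$, the subgroup $K_\xi=D\overline G(\xi)$ is closed. It has a representation $L(p)$ such that
$$L(p)|_D\cong\kappa(\xi|_{\mathfrak d}),\qquad L(\varphi p)\cong\varphi|_{K_\xi}L(p)\quad(\varphi\in X).$$
Here $\kappa:\mathfrak d^*\to\widehat D$ is the Kirillov map. See [P2, pp. 83–84]. Put $T(p)=\operatorname{Ind}_{K_\xi}^G L(p)$.

**(P3)** The primitive ideals of $C^*(G)$ are the ideals $\ker T(p)$. Two points give the same ideal exactly when they lie in the same generalized orbit [P2, Thm. 1]. Each primitive ideal is the kernel of exactly one quasi-equivalence class of normal representations [P3, Thm. 1]. The generalized orbit of a normal representation $\pi$ is
$$O=\{p:\ker T(p)=\ker\pi\}.$$

### The nilpotent group $D$

**(N1)** The map $\kappa$ is equivariant for automorphisms of $D$, and it induces a homeomorphism $\mathfrak d^*/D\to\widehat D$ [Ki, Br].

**(N2)** Since $D$ is of type I, each representation $\rho$ of $D$ has a canonical spectral measure $E_\rho$ on the Borel subsets of $\widehat D$, with values in the central projections of $\rho(D)''$. Its support is $\{\zeta\in\widehat D:\ker\zeta\supseteq\ker\rho\}$. We have $\rho\prec\rho'$ if and only if every $E_{\rho'}$-null set is $E_\rho$-null [Di, §8.6].

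**(N3)** By Kirillov's Plancherel formula, a Borel set $S\subseteq\widehat D$ is $E_{\lambda_D}$-null if and only if $\kappa^{-1}(S)$ is Lebesgue-null [CG, §4.3].

We also use induction in stages and the identity $\operatorname{Ind}_K^G(\rho|_K\otimes L)\cong\rho\otimes\operatorname{Ind}_K^G L$ [KT, Ch. 2].

## 3. Proof of the theorem

Call a representation $\pi$ of $G$ *stable* if $\varphi\pi\approx\pi$ for every $\varphi\in X$.

### Step 1: reduction to $D$

**Lemma 1.** *A factor representation $\pi$ of $G$ is square-integrable if and only if it is stable and $\pi|_D\prec\lambda_D$.*

*Proof.* Suppose that $\pi\prec\lambda_G$. Since $\lambda_G|_D$ is a multiple of $\lambda_D$, we get $\pi|_D\prec\lambda_D$.

As $\pi$ is a factor representation, it is quasi-equivalent to the subrepresentation $\lambda^P$ of $\lambda_G$ cut out by a minimal central projection $P$ of $\lambda_G(G)''$. Let $M_\varphi$ be multiplication by $\varphi$ on $L^2(G)$. Then
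$$M_\varphi\lambda_G(g)M_\varphi^*=\varphi(g)\lambda_G(g).$$
Hence $M_\varphi PM_\varphi^*$ is again a minimal central projection, so it is equal or orthogonal to $P$. It depends strongly continuously on $\varphi$, and $X$ is connected, so it always equals $P$. Thus $M_\varphi$ restricts to an equivalence $\lambda^P\cong\varphi\lambda^P$, and $\pi$ is stable.

Conversely, suppose that $\pi$ is stable and $\pi|_D\prec\lambda_D$. Replacing $\pi$ by its countably infinite multiple, we may assume that $\varphi\pi\cong\pi$ for all $\varphi$. A direct integral, over a standard measure space, of representations equivalent to $\pi$ is a multiple of $\pi$ [Di, 8.1.7]. Therefore
$$\pi\approx\int_X^\oplus\varphi\pi\,d\varphi\cong\pi\otimes\lambda_{G/D}\cong\operatorname{Ind}_D^G(\pi|_D)\prec\operatorname{Ind}_D^G\lambda_D\cong\lambda_G.\qquad\square$$

### Step 2: the symmetries of $\pi$

From now on, $\pi$, $O$ and $Q$ are as in the theorem.

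**Lemma 2.** *The representation $\pi$ is stable if and only if $O=B(Q)$ and $Q+\mathfrak d^\perp=Q$. In that case, $\pi\circ\alpha^{-1}\approx\pi$ for every automorphism $\alpha$ of $G$ with $\alpha Q=Q$.*

*Proof.* We start with two observations.

First, let $\theta$ be one of the operations $\rho\mapsto\varphi\rho$ or $\rho\mapsto\rho\circ\alpha^{-1}$. Each is composition with an automorphism of $C^*(G)$, so it preserves normality and equality of kernels. For $p\in O$, the representation $\theta\pi$ is therefore normal and has the same kernel as $\theta T(p)$. By (P3),
$$\text{if }p\in O\text{ and }\theta T(p)\cong T(p'),\text{ then}\quad\theta\pi\approx\pi\iff p'\in O.\tag{A}$$

Second, let $p$ lie over $\xi$, and let $L'$ be any representation of $K_\xi$ with $L'|_D\cong\kappa(\xi|_{\mathfrak d})$. We may assume that $L'$ and $L(p)$ agree on $D$. Since $D$ is normal, each operator $L(p)(k)^{-1}L'(k)$ commutes with this irreducible representation of $D$, and so is a scalar. These scalars form a character of the closed subgroup $K_\xi/D$ of $G/D$. Extending it to $G/D$, we get
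$$\operatorname{Ind}_{K_\xi}^GL'\cong\varphi T(p)\quad\text{for some }\varphi\in X.\tag{B}$$

By (P2), $\varphi T(p)\cong T(\varphi p)$. So (A) shows that $\pi$ is stable if and only if $XO=O$. This certainly holds if $O=B(Q)$ and $Q+\mathfrak d^\perp=Q$.

Conversely, let $\pi$ be stable, and let $p\in O$ lie over $\xi$. For any $p'$ over $\xi$, (B) gives $T(p')\cong\varphi T(p)$ for some $\varphi$, and then (A) gives $p'\in O$. Since $O$ is $G$-invariant, it contains $B(G\xi)$, which is dense in $B(Q)\cong Q\times\mathbb T^r$. Since $O$ is closed, $O=B(Q)$. The equality $XO=O$ now gives $Q+\mathfrak d^\perp=Q$.

Finally, keep these assumptions and let $\alpha Q=Q$. Choose $p'\in B(Q)=O$ over $\alpha\xi$. The representation $T(p)\circ\alpha^{-1}$ is induced from the representation $L(p)\circ\alpha^{-1}$ of $\alpha(K_\xi)=K_{\alpha\xi}$, whose restriction to $D$ is $\kappa((\alpha\xi)|_{\mathfrak d})$. By (B), $T(p)\circ\alpha^{-1}\cong T(\varphi p')$ for some $\varphi$. Since $\varphi p'\in O$, (A) gives $\pi\circ\alpha^{-1}\approx\pi$. $\square$

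### Step 3: the restriction to $D$

**Lemma 3.** *Suppose that $\pi$ is stable. Then $\pi|_D\prec\lambda_D$ if and only if $Q$ is open.*

*Proof.* Let $H$ be as in (P1), and put
$$U=\{\xi|_{\mathfrak d}:\xi\in Q\},\qquad V=\kappa(U),\qquad E=E_{\pi|_D}.$$
The set $U$ is a $G$-invariant $H$-orbit in which every $G$-orbit is dense. By Lemma 2, $Q$ is the full preimage of $U$ under the linear surjection $\mathfrak g^*\to\mathfrak d^*$. So $U$ is locally closed, and it is open if and only if $Q$ is open. By (N1), $\kappa^{-1}(V)=U$ and $V$ is open in its closure $\overline V$.

*We claim that $E(V)=1$.* Take $p=(\xi,\chi)\in O$. In the function space of the induced representation $T(p)$, an element $d\in D$ acts by
$$(T(p)(d)F)(g)=L(p)(g^{-1}dg)F(g).$$
Hence $\ker(T(p)|_D)=\bigcap_{g\in G}\ker\kappa((g\xi)|_{\mathfrak d})$. Restriction preserves equality of kernels, so this is also the kernel of $\pi|_D$. By (N2), the support of $E$ is $\overline V$. As $V$ is a nonempty open subset of this support, $E(V)\ne0$.

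The projection $E(V)$ lies in $\pi(D)''\subseteq\pi(G)''$. It is central in $\pi(G)''$, because $\pi(g)E(V)\pi(g)^*=E(gV)=E(V)$. Since $\pi(G)''$ is a factor, the claim follows.

For $u\in U$, the map $a_u:H\to\mathfrak d^*$, $h\mapsto h^{-1}u$, has image $U$. Its rank is constant and independent of $u$. There are two cases.

*Case 1: the rank is less than $\dim\mathfrak d$.* By Sard's theorem, $U$ is Lebesgue-null, and in particular not open. By (N3), $V$ is $E_{\lambda_D}$-null. Since $E(V)=1$, we have $\pi|_D\not\prec\lambda_D$.

*Case 2: the maps $a_u$ are submersions.* Then $U$ is open. Let $m$ be a probability measure on $\widehat D$ with the same null sets as $E$. It is carried by $V$. By the last assertion of Lemma 2, its null sets are permuted by $H$.

Let $S\subseteq\widehat D$ be an $E_{\lambda_D}$-null Borel set. For $v=\kappa(u)\in V$, the set
$$\{h\in H:v\in hS\}=a_u^{-1}(\kappa^{-1}(S))$$
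is Haar-null, because it is the preimage of a Lebesgue-null set under a submersion. By Fubini's theorem,
$$\int_H m(hS)\,dh=\int_V\operatorname{Haar}\{h\in H:v\in hS\}\,dm(v)=0.$$
So $m(hS)=0$ for some $h$, and therefore $m(S)=0$. By (N2), $\pi|_D\prec\lambda_D$. $\square$

### Conclusion

By (P1), every $G$-orbit in $B(Q)$ is dense if and only if $O=B(Q)$. In particular, **(ii)⇒(iii)**.

**(iii)⇒(i).** Since $G$ is connected, it acts trivially on $\mathfrak g/\mathfrak d$ and so fixes $\mathfrak d^\perp$ pointwise. Hence $Q+\sigma$ is a quasi-orbit for each $\sigma\in\mathfrak d^\perp$. For small $\sigma$, it meets the open set $Q$ and so equals $Q$. Small elements generate the group $\mathfrak d^\perp$, so $Q+\mathfrak d^\perp=Q$. Now $\pi$ is stable by Lemma 2, and $\pi|_D\prec\lambda_D$ by Lemma 3. By Lemma 1, $\pi$ is square-integrable.

**(i)⇒(ii).** By Lemma 1, $\pi$ is stable and $\pi|_D\prec\lambda_D$. So $O=B(Q)$ by Lemma 2, and $Q$ is open by Lemma 3.

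The usual argument handles the centre $Z$ of $G$. It acts by scalars in the factor representation $\pi$, so the modulus of a nonzero $L^2$ coefficient is constant on the cosets of $Z$. Thus $Z$ has finite Haar measure and is compact. A simply connected solvable Lie group has no nontrivial compact subgroup [HN, Thms. 11.2.14 and 14.3.12], so $Z$ is trivial. $\blacksquare$

## 4. Irreducible representations

For completeness, we derive the main consequence drawn in [BB1, Cor. 5.6].

**Corollary.** *The square-integrable normal quasi-equivalence classes of type I correspond bijectively, by $\pi\mapsto Q$, to the simply connected open coadjoint orbits of $G$.*

*Proof.* We use two further results of Pukánszky. The group of components of $G(\xi)$ is abelian [P1, p. 492]. The normal class attached to $O$ is of type I if and only if $O$ is a single $G$-orbit and $[G(\xi):\overline G(\xi)]<\infty$ for $\xi\in Q$ [P1, Thm. 2, pp. 551–552].

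By the theorem, the classes in question correspond to the open quasi-orbits $Q$ for which $G$ is transitive on $B(Q)$ and this index is finite. Any such $Q$ is an orbit.

So let $Q=G\xi$ be an open orbit. Then $G(\xi)$ is discrete, hence abelian, and it is the fundamental group of $Q$. Thus $\overline G(\xi)=G(\xi)$, and the index condition holds. The fibre of $B(Q)$ over $\xi$ is the dual group of $G(\xi)$, on which $G(\xi)$ acts trivially. Therefore $G$ is transitive on $B(Q)$ exactly when $G(\xi)$ is trivial, that is, when $Q$ is simply connected. $\square$

Every square-integrable factor representation of a connected Lie group is normal [Ro]; this fact was not used above. The corollary therefore classifies all square-integrable irreducible representations of $G$ up to equivalence.
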